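\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\simto}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\QCoh}{QCoh}
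\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\LSym}{LSym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Fou}{Fou}
\DeclareMathOperator{\cofib}{cofib}

\begin{document}

\title{Linear Koszul duality for pseudo-coherent complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pseudo-coherent complex on a derived algebraic stack $X$ defines two dual
linear stacks $E$ and $E^\perp$. We prove that their categories of
$\Gm$-equivariant coherent complexes are equivalent. The amplitude and the
characteristic are arbitrary, and $X$ need not be noetherian or carry a
dualizing complex. This extends the duality of Mirkovi\'c and Riche between
derived intersections of subbundles. We also give an application to stacks of
extensions on Calabi--Yau threefolds.
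\end{abstract}

\maketitle

\section*{Introduction}

\subsection{}
The Bernstein--Gelfand--Gelfand correspondence \cite{BGG} trades graded modules
over a symmetric algebra for graded modules over an exterior algebra.
Mirkovi\'c and Riche \cite{MR1} found a geometric form of it in which the two
sides are of the same nature. Given subbundles $F_1,F_2$ of a vector bundle $H$
on a noetherian, integral, separated, regular scheme, they obtain an
anti-equivalence between $\Gm$-equivariant coherent complexes on the derived
intersections
\[
F_1\times_H F_2\qquad\text{and}\qquad F_1^\perp\times_{H^*}F_2^\perp .
\]

These spaces depend only on the two-term complex $F_1^\perp\to F_2^*$, and they
have analogues for any complex $\cM$ on any base $X$. Namely, let $E$ and
$E^\perp$ be the stacks over $X$ with points
\[
E(S)=\Map(\cM_S,\cO_S),\qquad E^\perp(S)=\Map(\cO_S[1],\cM_S).
\]
If $\cM$ is perfect, these are the total spaces of $\cM^\vee$ and $\cM[-1]$.
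They are higher derived Artin stacks, in general neither affine nor
quasi-smooth over $X$.

We prove that for \emph{every} derived algebraic stack $X$ and \emph{every}
pseudo-coherent complex $\cM$ on $X$ there is a covariant equivalence
\[
\Phi:\Coh(E/\Gm)\simto\Coh(E^\perp/\Gm)
\]
(Theorem \ref{thm:main}). Here $\Coh$ denotes locally bounded pseudo-coherent
complexes. In the noetherian case these are the complexes with bounded coherent
cohomology. If $X$ has a dualizing complex, we also obtain a contravariant
equivalence $\kappa$, which contains the theorem of \cite{MR1}.

\subsection{}
The closest earlier work is the sequel \cite{MR2}. There the base is a
separated noetherian scheme of finite dimension with a dualizing complex, and
$\cM$ is replaced by a finite complex of vector bundles. Equivalences are
obtained between large categories of dg-modules over graded-symmetric algebras,
but the statement about coherent objects is proved only for two-term complexes
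\cite[\S1.8]{MR2}. Hisamichi \cite{Hi} allows connective complexes of infinite
length on noetherian schemes over a field, again for large categories of
dg-modules. Over stacks in characteristic zero, Toda \cite{To} treats the
quasi-smooth case. Chen \cite{Ch}, also in characteristic zero, reformulates
the duality for perfect complexes on prestacks. For a smooth QCA stack $X$ he
matches graded coherent sheaves on $T^*X$ with ``continuous'' ind-coherent
sheaves on the formal completion of $T[-1]X$. A covariant equivalence for
$F_2=H$ is due to Riche \cite{Ri}. The constructible counterpart of our
theorem, for perfect complexes, is Khan's derived homogeneous Fourier transform
\cite{Kh}.

\subsection{}
Section 1 contains preliminaries. The equivalence is assembled from three
pieces, constructed in sections 2 and 3. Let $A$ be the graded derived
symmetric algebra of $\cM$. We define categories $\Mod^{+,c}(A)$ and
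$\Mod^{-,c}(A)$ of graded modules, with weights bounded below and above
respectively, and equivalences
\[
\Coh(E/\Gm)\xleftarrow{\Loc}\Mod^{+,c}(A)
\xrightarrow{\cS\otimes_A-}\Mod^{-,c}(A)
\xrightarrow{\Fou}\Coh(E^\perp/\Gm).
\]
A point of $E^\perp$ acts on a graded $A$-module as a second differential, and
$\Fou$ takes the total complex. The two coherence conditions can be compared
because both are detected, locally, by restriction to the symmetric algebra of
one and the same brutal truncation of $\cM$.

The module $\cS$ is what replaces the dualizing complex. It has a simple local
formula, which depends on the truncation. We show that the local modules form a
$\Gm$-gerbe, and trivialize this gerbe by degenerating the zero complex to
$\cM\oplus\cM[1]$.

Several ideas are borrowed. The use of one-sided bounds on weights comes from
Positselski \cite{Po} and \cite{MR2}, and the passage from one bound to the
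other by Grothendieck duality, which gives $\kappa$, is that of \cite{MR2}. The
induction on \v Cech nerves in \ref{ss:loc} follows Monier's computation of
functions on linear stacks \cite{Mo}. The local formula for $\cS$ and its use
are modelled on the semiregular module of Voronov, Arkhipov and Soergel
\cite{Vo,Ar,So}. The functor $\Fou$ is close in spirit to the spectral
exponential sheaf of \cite[Appendix A]{BZSV}.

\subsection{}
The dg-schemes of \cite{MR1} are not adequate for our purpose. As observed in
\cite{MR2}, in characteristic $p$ the graded-symmetric algebra of a complex is
not invariant under quasi-isomorphisms. We therefore use derived symmetric
algebras, and these are usually not noetherian. For $\cM=k[2]$ over a field $k$
of characteristic $p$, the functions on $E$ form a divided power algebra, while
$E^\perp=B\mathbb G_{\mathrm a}$. In this example $\cO_E$ is unbounded, hence
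not coherent. So beyond two-term complexes, coherence is a different condition
from finite generation of cohomology.

\subsection{}
Section 4 contains the main theorem and its consequences. There we also examine
the one remaining hypothesis, equivariance under $\Gm$. It cannot be removed in
general. It can be removed after $2$-periodization, for perfect complexes on
noetherian stacks. It can also be removed when $\cM$ has weight one for an
action of $B\Gm$ on $X$. This happens for Hall correspondences, and we deduce
that on a Calabi--Yau threefold the stacks of extensions
\[
0\to F\to\,?\to G\to0\qquad\text{and}\qquad 0\to G\to\,?\to F\to0
\]
have equivalent categories of coherent complexes. The relevant complex has four
terms in general.

\section{Generalities on graded modules and linear stacks}

\subsection{Conventions}\label{ss:conv}
Rings are animated (simplicial) commutative rings, categories are
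$\infty$-categories, and functors are derived. Indexing is homological: $N$ is
\emph{$n$-connective} if $\pi_iN=0$ for $i<n$. \emph{Amplitude} means
Tor-amplitude, and $\Hom$ is the complex of morphisms. A \emph{prestack} is a
functor from rings to spaces. An \emph{algebraic stack} is a derived Artin
stack which is $n$-geometric for some $n$ \cite{TV}. We write $\Pic(Y)$ for the
space of line bundles on $Y$.

A module over a ring $R$ is \emph{pseudo-coherent} (almost perfect in
\cite[\S7.2.4]{HA}) if it is built from cells $R[j]$, with $j$ bounded below
and finitely many cells for each $j$. It is \emph{coherent} if moreover it has
finitely many non-zero homotopy groups. The first notion is stable under base
change, so it makes sense on prestacks. Both are local for the flat topology,
so the second makes sense on algebraic stacks.

A cell structure is found by killing the lowest homotopy group with finitely
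many generators, and iterating. This procedure gives the following facts.
\begin{enumerate}
\item[(a)] If a ring map $S\to S'$ makes $S'$ a pseudo-coherent $S$-module,
then an $S'$-module is (pseudo-)coherent if and only if it is so over $S$.
\item[(b)] Call a graded module over a non-negatively graded ring coherent if
its underlying module is. Then its weights are bounded below, since the cells
can be chosen homogeneous. If the ring is concentrated in weight $0$, the
module has finitely many weights.
\end{enumerate}

\subsection{Skeleta}\label{ss:skel}
Let $\cM$ be a pseudo-coherent $R$-module. An \emph{$n$-skeleton} of $\cM$ is a
map $\cP\to\cM$, with $\cP$ perfect of amplitude $\le n$, whose cofiber
$\cM/\cP$ is $(n+1)$-connective. A cell structure provides $n$-skeleta $\cP_n$
for all $n$, with colimit $\cM$, such that $\cP_n/\cP_{n-1}$ is a finite free
module shifted by $[n]$. Starting from any given skeleton, one can attach cells
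to obtain a sequence of higher skeleta with colimit $\cM$. Skeleta are stable
under base change.

Let $\cP$ be an $n$-skeleton. The pushout of $k+1$ copies of $\cM/\cP$ under
$\cM$ is
\begin{equation}\label{eq:push}
\cM^k\cong\cM/\cP\oplus\cP[1]^{\oplus k}\qquad(k\ge0).
\end{equation}
If $\cM$ is $a$-connective with $a\le n$, then $\cP$ is $a$-connective, and
every $\cM^k$ is $(a+1)$-connective. If $\cM$ is perfect, or perfect of
amplitude $\le n+1$, then so is every $\cM^k$.

We need a form of Schanuel's lemma.

\begin{lem}\label{lem:schanuel}
Let $\cP,\cP'$ be $n$-skeleta of $\cM$. There are finite projective modules
$V,V'$ and an isomorphism $\cP\oplus V[n]\cong\cP'\oplus V'[n]$ over $\cM$,
where $V[n]$ and $V'[n]$ map to $\cM$ by zero.
\end{lem}

\begin{proof}
Assume $n=0$, and let $\cQ,\cQ'$ be the cofibers. Since
$\pi_0\Hom(\cP,\cQ')=0$, there is a map $\cP\to\cP'$ over $\cM$. Its cofiber
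$C$ is also the fiber of $\cQ\to\cQ'$, so it is perfect of amplitude $[0,1]$.
The composite $\cQ'[-1]\to\cP'\to C$ is onto on $\pi_0$. Choose a finite free
module $V$ and a map $V\to\cQ'[-1]$ such that $V\to C$ is onto on $\pi_0$. We
get a map $\cP\oplus V\to\cP'$ over $\cM$. Its fiber $V'$ is that of $V\to C$,
hence is finite projective. The map splits because
$\pi_0\Hom(\cP',V'[1])=0$.
\end{proof}

\subsection{Modules over connected algebras}\label{ss:conn}
For a graded $R$-module $M=(M_i)_{i\in\Z}$ we call $i$ the \emph{weight}, and
put $M\sh1_i=M_{i-1}$. Ungraded modules are placed in weight $0$. A
\emph{connected algebra} is a graded $\mathbb E_\infty$-algebra $B$ over $R$
with $B_0=R$ and $B_i=0$ for $i<0$. It need not be connective.

Let $\Mod(B)$ be the category of graded $B$-modules. The subcategories
$\Mod^{\ge w}(B)$ and $\Mod^{\le w}(B)$ are defined by bounds on weights, and
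$\Mod^+(B)$, $\Mod^-(B)$ are their respective unions over $w$. Morphisms
preserve weights, and we put
\[
\uHom_B(M,T)_i=\Hom_B(M\sh i,T),\qquad B^\vee=\uHom_R(B,R).
\]

The category $\Mod^{\ge w}(B)$ is generated under shifts and colimits by the
$B\sh i$ with $i\ge w$. Hence there are no morphisms from it to
$\Mod^{\le w-1}(B)$, and discarding the weights $<w$ defines a map of
$B$-modules $T_{\ge w}\to T$. On a module with a single weight, $B$ acts
through $R$. It follows that $\Mod^{\le w}(B)$ is generated under shifts and
colimits by the $R\sh i$ with $i\le w$.

\begin{lem}\label{lem:cells}
{\rm(i)} Every $M\in\Mod^{\ge w}(B)$ has an exhaustive increasing filtration
with successive quotients $B\otimes(R\otimes_BM)_i\sh i$, for
$i=w,w+1,\dots$

{\rm(ii)} For $M\in\Mod^+(B)$, the graded $R$-module $R\otimes_BM$ is coherent
if and only if $M$ is a finite iterated extension of modules $B\otimes N\sh i$
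with $N\in\Coh(R)$.

{\rm(iii)} Assume that each $B_n$ is perfect. For $T\in\Mod^-(B)$, the graded
$R$-module $\uHom_B(R,T)$ is coherent if and only if $T$ is a finite iterated
extension of modules $B^\vee\otimes N\sh i$ with $N\in\Coh(R)$.
\end{lem}

\begin{proof}
The cofiber of $B\otimes M_w\sh w\to M$ has weights $>w$, and $R\otimes_B-$
preserves this condition. So $M_w=(R\otimes_BM)_w$, and passing to the cofiber
removes this component from $R\otimes_BM$ without changing the others.
Iteration gives (i), and (ii) follows by \ref{ss:conv}(b).

Dually, if $T$ has weights $\le w$, the map
\begin{equation}\label{eq:cocell}
T\to\uHom_R(B,T_w\sh w)=B^\vee\otimes T_w\sh w
\end{equation}
has fiber in weights $<w$, and $\uHom_B(R,-)$ preserves this condition. So
$T_w=\uHom_B(R,T)_w$, and passing to the fiber removes exactly this component.
In particular $\uHom_B(R,T)=0$ forces $T=0$. This gives (iii).
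\end{proof}

Suppose that each $(R\otimes_BR)_j$ is perfect. By (i) for $M=R$, for any
$T\in\Mod(B)$ the complex $\Hom_B(R\sh i,T)$ is the limit of a tower with
successive fibers
\begin{equation}\label{eq:tower}
\bigl((R\otimes_BR)_j\bigr)^\vee\otimes T_{i+j},\qquad j=0,1,2,\dots
\end{equation}

\subsection{Reminder on derived symmetric algebras}\label{ss:lsym}
For a prestack $Y$, the free derived commutative algebra defines a functor
$\LSym$ from $\QCoh(Y)$ to $\mathbb E_\infty$-algebras in $\QCoh(Y)$. It
preserves colimits and commutes with pullback; see \cite[\S4.2]{Ra}, in
particular Proposition 4.2.27. On connective complexes it is the usual derived
symmetric algebra.

Let $L$ be the tautological line bundle on $B\Gm$. We identify graded complexes
on $Y$ with complexes on $Y\times B\Gm$ by
$M\mapsto\bigoplus_iM_i\otimes L^{-i}$, and put
\[
A(\cM)=\LSym(\cM\sh1).
\]
This is a connected algebra, with components $A_n(\cM)=\LSym^n\cM$
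\cite[\S\S4.2--4.3]{Ra}. If $J$ is a line bundle on $Y$, the functor
$M\mapsto M^J=(M_i\otimes J^i)_i$ is pullback along an automorphism of
$Y\times B\Gm$. Hence $A(\cM\otimes J)=A(\cM)^J$.

We use the following facts about a \emph{connective} $R$-module $\cM$
\cite[\S25.2]{SAG}. If $\cM$ is pseudo-coherent or perfect, so is $A_n(\cM)$.
If $\cM$ is $1$-connective, then $A_n(\cM)$ is $n$-connective. For $V$ finite
projective, $A_n(V)=\Sym^nV$ and $A_n(V[1])=\Lambda^nV[n]$.

For any cofiber sequence $\cP\to\cM\to\cQ$ we have
$R\otimes_{A(\cP)}A(\cM)=A(\cQ)$. By Lemma \ref{lem:cells}(i), the
$A(\cP)$-module $A(\cM)$ has an exhaustive filtration with quotients
\begin{equation}\label{eq:filt}
A(\cP)\otimes A_n(\cQ)\sh n,\qquad n=0,1,2,\dots
\end{equation}
Similarly $R\otimes_{A(\cM)}R=A(\cM[1])$.

\begin{lem}\label{lem:lsym}
{\rm(i)} The functor $A_n$ is $n$-excisive: it takes strongly cocartesian
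$(n+1)$-cubes to cartesian cubes.

{\rm(ii)} If $\cM$ is perfect, or perfect of amplitude $\le0$, so is
$A_n(\cM)$.

{\rm(iii)} If $\cP$ is perfect of amplitude $\le0$, there is an integer $r$
such that $A_n(\cP[1])$ has amplitude $\le r$ for all $n$.
\end{lem}

\begin{proof}
(i) If the cube is generated by maps $\cM\to\cM_j$, $0\le j\le n$, its image
under $A$ is the tensor product over $A(\cM)$ of the maps
$A(\cM)\to A(\cM_j)$. The total fiber is the tensor product of their $n+1$
fibers, so it has weights $\ge n+1$.

(ii) This is known for connective $\cM$. In general, choose a $(-1)$-skeleton.
By (i), $A_n(\cM)$ is a finite limit of modules $A_n(\cM^k)$ with $\cM^k$ as in
\eqref{eq:push}. Both properties are stable under finite limits, so descending
induction on connectivity applies.

(iii) Let $\cP'$ be a $(-1)$-skeleton of $\cP$, so that $V=\cP/\cP'$ is finite
projective. By \eqref{eq:filt}, $A_n(\cP[1])$ is an iterated extension of the
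modules $A_{n-j}(\cP'[1])\otimes\Lambda^jV[j]$. By (ii), any upper bound for
the rank of $V$ can serve as $r$.
\end{proof}

\subsection{Linear stacks}\label{ss:linear}
Let $\cM$ be a pseudo-coherent complex on an algebraic stack $X$. Define
$E=E(\cM)$ and $E^\perp=E^\perp(\cM)$ as in the introduction. The first is
contravariant in $\cM$, the second covariant. Their quotients by the scaling
action classify a point $x$ of $X$, a line bundle $L$, and respectively a map
\[
s:\cM_x\to L\qquad\text{or}\qquad\xi:L^{-1}[1]\to\cM_x .
\]

Suppose $X=\Spec R$. A $(-1)$-skeleton $\cP_{-1}$ and a $1$-skeleton $\cP_1$
give maps
\begin{align*}
U&=E(\cM/\cP_{-1})=\Spec A(\cM/\cP_{-1})\longrightarrow E,\\
U^\perp&=E^\perp(\cP_1)=\Spec A(\cP_1^\vee[1])\longrightarrow E^\perp,
\end{align*}
which we call \emph{charts}. The two algebras are connective, and we identify
equivariant complexes on a chart with graded modules. Over an affine scheme,
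every $s$ and every $\xi$ lifts to the chart, since the obstruction groups
$\pi_0\Hom(\cP_{-1},L)$ and $\pi_1((\cM/\cP_1)\otimes L)$ vanish. Thus
$U/\Gm\to E/\Gm$ and $U^\perp/\Gm\to E^\perp/\Gm$ are effective epimorphisms of
prestacks.

The stack $E(\cP_{-1})$ is algebraic, and its zero section is a smooth atlas
(see \cite[\S3]{TVa}). The map $U\to E$ is the base change of this section. So
$E$ is algebraic, with smooth atlas $U$. If $\cM$ is perfect, then
$E^\perp=E(\cM^\vee[1])$ is algebraic too, with smooth atlas $U^\perp$.

\begin{defin}
A quasi-coherent complex on $E/\Gm$ or $E^\perp/\Gm$ is \emph{coherent} if, for
every smooth map $\Spec R\to X$, its restriction to a chart over $R$ is
coherent.
\end{defin}

By Lemma \ref{lem:schanuel}, any two charts become isomorphic over the stack
after multiplication by vector bundles. Hence the condition is independent of
the chart, and local on $X$ for the smooth topology. It is the usual notion of
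coherence for $E/\Gm$, and also for $E^\perp/\Gm$ when $\cM$ is perfect.

\begin{lem}\label{lem:chart}
Let $\cN$ be a connective pseudo-coherent $R$-module, and let $V\to\cN$ be a
map from a finite projective module, with $1$-connective cofiber. A graded
$A(\cN)$-module $M$ is coherent if and only if its weights are bounded below
and $R\otimes_{A(V)}M$ is coherent over $R$.
\end{lem}

\begin{proof}
In the filtration \eqref{eq:filt} of the $A(V)$-module $A(\cN)$, the $n$-th
quotient is pseudo-coherent and $n$-connective. So $A(\cN)$ is pseudo-coherent
over $A(V)$, and by \ref{ss:conv}(a) we may assume $\cN=V$. The conditions are
necessary by \ref{ss:conv}(b) and the finite Koszul resolution of $R$. They are
sufficient by Lemma \ref{lem:cells}(ii), since $A(V)$ is flat over $R$.
\end{proof}

\section{Semiregular modules}

The goal of this section is to attach to every pseudo-coherent complex $\cM$ a
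graded module over $A=A(\cM)$. It will be the kernel of the middle functor in
our equivalence.

\subsection{Local definition}
Let $\cP\to\cM$ be a $0$-skeleton over a ring $R$. Put $B=A(\cP)$, and let
$\chi$ be the Euler characteristic of $\cP$, a locally constant function. We
set
\[
\cS_\cP=(A\otimes_BB^\vee)[-\chi]\sh{-\chi}.
\]
By Lemma \ref{lem:lsym}(ii), the components of $B^\vee$ are perfect and
connective. In particular $\cS_\cP$ commutes with base change. For skeleta of
two complexes $\cM,\cM'$ we have
$\cS_{\cP\oplus\cP'}=\cS_\cP\otimes\cS_{\cP'}$ over $A(\cM\oplus\cM')$.

\begin{lem}\label{lem:indep}
Zariski locally on $\Spec R$, the isomorphism class of $\cS_\cP$ does not
depend on $\cP$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:schanuel} and multiplicativity, it suffices to show that the
skeleton $R\to0$ of the zero complex gives the module $R$. Here $B=R[x]$. The
module $R\otimes_BB^\vee$ is the cofiber of $x:B^\vee\sh1\to B^\vee$, which is
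$R[1]\sh1$.
\end{proof}

\begin{defin}
Let $\cM$ be pseudo-coherent on a prestack $Y$. A graded $A(\cM)$-module is
\emph{semiregular} if its pullback along every map $\Spec R\to Y$ is Zariski
locally of the form $\cS_\cP$. We denote by $\cG(Y,\cM)$ the space of
semiregular modules and isomorphisms between them.
\end{defin}

If $\cM$ has a $0$-skeleton defined on all of $Y$, then $\cG(Y,\cM)$ is not
empty. For example, $A(\cM)$ is semiregular when $\cM$ is $1$-connective.

\subsection{Endomorphisms}

\begin{lem}\label{lem:end}
The natural map $R\to\Hom_A(\cS_\cP,\cS_\cP)$ is an isomorphism.
\end{lem}

\begin{proof}
Put $G=A\otimes_BB^\vee$ and $\cQ=\cM/\cP$. We must compute
$\Hom_B(B^\vee,G)$. By \eqref{eq:filt}, $G$ has an exhaustive filtration by
$B$-modules with
\[
G^{(0)}=B^\vee,\qquad G^{(n)}/G^{(n-1)}=B^\vee\otimes A_n(\cQ)\sh n .
\]
Hence $C^{(m)}=G/G^{(m)}$ is $(m+1)$-connective. Since
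$\Hom_B(B^\vee,B^\vee)=R$, it is enough to show that
$\Hom_B(B^\vee,C^{(0)})=0$. As $B^\vee$ has weights $\le0$, this will follow
from the vanishing of $\Hom_B(R\sh i,C^{(0)})$ for $i\le0$.

For $i\le0<n$ we have
\[
\Hom_B(R\sh i,G^{(n)}/G^{(n-1)})=\Hom_R(R\sh i,A_n(\cQ)\sh n)=0.
\]
So $\Hom_B(R\sh i,C^{(0)})\cong\Hom_B(R\sh i,C^{(m)})$ for every $m\ge0$. Take
$r$ as in Lemma \ref{lem:lsym}(iii). For $T=C^{(m)}$, all the fibers
\eqref{eq:tower} are $(m+1-r)$-connective, so the limit of the tower is
$(m-r)$-connective. Since $m$ is arbitrary, $\Hom_B(R\sh i,C^{(0)})=0$.
\end{proof}

\begin{cor}\label{cor:torsor}
If $\cS\in\cG(Y,\cM)$, the map $J\mapsto J\otimes\cS$ is an equivalence
$\Pic(Y)\to\cG(Y,\cM)$.
\end{cor}

\begin{proof}
It comes from a map of Zariski sheaves on affine schemes over $Y$. This map is
locally surjective by Lemma \ref{lem:indep}, and fully faithful by Lemma
\ref{lem:end}.
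\end{proof}

\subsection{Global existence}

\begin{prop}\label{prop:exist}
Every pseudo-coherent complex $\cM$ on a prestack $Y$ has a semiregular module
$\cS(\cM)$. These modules can be chosen compatibly with all pullbacks.
\end{prop}

\begin{proof}
\emph{First step: a degeneration.} Let $\Theta=\mathbb A^1/\Gm$, and let
$J\to\cO_\Theta$ be the ideal of the origin $B\Gm$. On $Y\times\Theta$ consider
\[
\widetilde\cM=\cofib(\cM\boxtimes J\to\cM\boxtimes\cO_\Theta).
\]
Its restriction to the open point of $\Theta$ is zero. Its restriction to the
origin is $\widetilde\cM_0=\cM\oplus(\cM[1]\otimes J)$. We claim that
restriction is an equivalence
\begin{equation}\label{eq:theta}
\cG(Y\times\Theta,\widetilde\cM)\simto\cG(Y\times B\Gm,\widetilde\cM_0).
\end{equation}

Both sides are limits over the affine points of $Y$, so assume $Y=\Spec R$.
Choose skeleta $\cP_{-1}\to\cP_0\to\cM$. Then
$\cofib(\cP_{-1}\boxtimes J\to\cP_0\boxtimes\cO_\Theta)$ is a global
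$0$-skeleton of $\widetilde\cM$. By Corollary \ref{cor:torsor},
\eqref{eq:theta} is identified with the restriction
$\Pic(Y\times\Theta)\to\Pic(Y\times B\Gm)$. On both stacks, every line bundle
is a power of $J$ locally on $Y$; for the first one, apply Lemma
\ref{lem:cells}(i) to $B=R[t]$. On both, the endomorphisms of such a power are
$R$, and distinct powers are not isomorphic. This proves the claim.

\emph{Second step: from $\cM[1]$ to $\cM$.} Given $\cS\in\cG(Y,\cM)$ and
$\cS'\in\cG(Y,\cM[1])$, the module $\cS\otimes(\cS')^J$ on $Y\times B\Gm$ is
semiregular for $\widetilde\cM_0$. Extend it by \eqref{eq:theta} and restrict
to the open point. This defines a map, natural in $Y$,
\[
\beta:\cG(Y,\cM)\times\cG(Y,\cM[1])\to\cG(Y,0)=\Pic(Y),
\]
which is $\Pic(Y)$-equivariant in the first variable. Fix $\cS'$. Over each
affine point of $Y$ there is a semiregular module for $\cM$, so $\beta(-,\cS')$
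is an equivalence there by Corollary \ref{cor:torsor}. Passing to the limit, it
is an equivalence over $Y$. We let $\partial\cS'\in\cG(Y,\cM)$ be the preimage
of $\cO_Y$. The operation $\partial$ commutes with pullback.

If $\cM$ is $1$-connective, then $A(\widetilde\cM)$ is a semiregular extension
of $A(\cM)\otimes A(\cM[1])^J$, and it restricts to $\cO_Y$ at the open point.
So in this case
\begin{equation}\label{eq:partial}
\partial A(\cM[1])\cong A(\cM).
\end{equation}

\emph{Third step: conclusion.} Let $Y_n\subset Y$ consist of the points at
which $\cM[n]$ is $1$-connective. Pseudo-coherent modules are bounded below, so
$Y$ is the colimit of $Y_0\subset Y_1\subset\cdots$. On $Y_n$ we have the
semiregular module $\cS_n=\partial^nA(\cM[n])$, and \eqref{eq:partial} gives
isomorphisms $\cS_{n+1}|_{Y_n}\cong\cS_n$. These data define a point of
$\lim_n\cG(Y_n,\cM)=\cG(Y,\cM)$. For the last assertion, do this once for the
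universal complex on the prestack of pseudo-coherent complexes, and pull back.
\end{proof}

\section{Algebraic duality}

We now describe coherent complexes on $E/\Gm$ and on $E^\perp/\Gm$ by modules
over the same algebra $A=A(\cM)$, and compare the two descriptions.

\subsection{The functors $\Loc$ and $\Fou$}\label{ss:functors}
For a general base $X$, we define $\Mod^\pm(A)$ by imposing the bound on
weights at each affine point of $X$.

Let $\pi:E/\Gm\to X\times B\Gm$ be the projection. The tautological map
$\cM\otimes L^{-1}\to\cO$ induces a map of algebras $\pi^*A\to\cO$. We set
\[
\Loc(M)=\cO\otimes_{\pi^*A}\pi^*M\in\QCoh(E/\Gm).
\]
Then $\Loc(M\sh1)=\Loc(M)\otimes L^{-1}$. This functor commutes with base
change. It is natural in $\cM$: extension of scalars along $A(\cM)\to A(\cM')$
corresponds to pullback along $E(\cM')\to E(\cM)$.

Now let $q:E^\perp/\Gm\to X$ be the projection. On $E^\perp/\Gm$ consider the
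graded algebra $\Lambda=A(L^{-1}[1])$, with components $\cO$ in weight $0$ and
$L^{-1}[1]$ in weight $1$. The tautological map $\xi$ induces
$\Lambda\to q^*A$. For $T\in\Mod^-(A)$ and $i\in\Z$ put
\[
\Fou_i(T)=(\cO\otimes_\Lambda q^*T)_i\otimes L^i[-2i]\in\QCoh(E^\perp/\Gm).
\]
The cofiber sequence of $\Lambda$-modules $\Lambda\to\cO\to L^{-1}[2]\sh1$
gives cofiber sequences
\begin{equation}\label{eq:fouseq}
q^*T_i\otimes L^i[-2i]\to\Fou_i(T)\to\Fou_{i-1}(T).
\end{equation}
We define $\Fou(T)=\lim_i\Fou_i(T)$. On $\Mod^{\le w}(A)$ we have
$\Fou=\Fou_w$, so there $\Fou$ preserves colimits. Also $\Fou$ commutes with
base change and with tensoring by complexes on $X$, and
\begin{equation}\label{eq:foushift}
\Fou(\cO_X)=\cO,\qquad\Fou(T\sh1)=\Fou(T)\otimes L[-2].
\end{equation}
If $T$ has finitely many weights, \eqref{eq:fouseq} gives a finite filtration
of $\Fou(T)$ with quotients $q^*T_i\otimes L^i[-2i]$. The connecting maps
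between consecutive quotients are, up to sign, the action of $\xi$.

The value of $\Fou(T)$ at a point $(x,L,\xi)$ is obtained by restricting $T_x$
along $A(\xi)$ and then applying a functor which does not involve $\cM$. Hence
$\Fou$ is a natural transformation between the contravariant functors
\[
\cM\mapsto\Mod^-(A(\cM))\qquad\text{and}\qquad
\cM\mapsto\QCoh(E^\perp(\cM)/\Gm),
\]
whose transition maps are restriction of scalars and pullback.

For the rest of this section $X=\Spec R$, and $U,U^\perp$ are charts.

\subsection{The image of $\Loc$}\label{ss:loc}

\begin{prop}\label{prop:loc}
The functor $\Loc$ is fully faithful on $\Mod^{\ge w}(A)$. Its image consists
of the complexes whose restriction to $U$ has weights $\ge w$.
\end{prop}

\begin{proof}
If $\cM$ is connective, then $E=\Spec A$ and $\Loc$ is an equivalence on all of
$\Mod(A)$. Let $a\le-1$, assume full faithfulness for $(a+1)$-connective
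complexes, and let $\cM$ be $a$-connective. Let $\cM^\bullet$ be the
cosimplicial module \eqref{eq:push} for the $(-1)$-skeleton defining $U$. Its
terms are $(a+1)$-connective. The algebras $A^\bullet=A(\cM^\bullet)$ are the
tensor powers of $A^0$ over $A$, and $E(\cM^\bullet)$ is the \v Cech nerve of
$U\to E$. Hence
\[
\QCoh(E/\Gm)=\Tot\QCoh(E(\cM^\bullet)/\Gm).
\]

We claim that $\Mod^{\ge w}(A)\to\Tot\Mod^{\ge w}(A^\bullet)$ is also an
equivalence. Its right adjoint is totalization. Let $I$ be the fiber of
$A\to A^0$, which has weights $\ge1$. The fiber of
$M\to\Tot_n(A^\bullet\otimes_AM)$ is $I^{\otimes_A(n+1)}\otimes_AM$, which has
weights $>w+n$. So the unit is an isomorphism. If $M^\bullet$ is a non-zero
object of the target, let $v$ be the lowest weight of $M^0$. All the transition
maps of $M^\bullet$ are isomorphisms in weight $v$, so
$(\Tot M^\bullet)_v=M^0_v\ne0$. Thus the right adjoint is conservative, and the
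claim follows.

Therefore $\Loc$ is a limit of fully faithful functors. It is fully faithful,
and a complex lies in its image if and only if the same holds for its pullback
to each $E(\cM^k)/\Gm$. These pullbacks all come from the one for $k=0$, so it
suffices to test $k=0$. That is the stated condition.
\end{proof}

\subsection{The image of $\Fou$}

\begin{prop}\label{prop:fou}
The functor $\Fou$ is fully faithful on $\Mod^{\le w}(A)$. Its image consists
of the complexes whose restriction to $U^\perp$ has weights $\ge-w$. If $\cM$
is perfect of amplitude $\le1$, so that $E^\perp$ is affine, then
\begin{equation}\label{eq:fouweights}
\Fou(T)_n\cong\uHom_A(R,T)_{-n}[2n].
\end{equation}
\end{prop}

\begin{proof}
In the first three steps $\cM$ is perfect of amplitude $\le1$, and we take
$U^\perp=E^\perp=\Spec A'$, with $A'=A(\cM^\vee[1])$.

\emph{First step: reduction to generators.} The modules $R\sh i$, $i\le w$,
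generate $\Mod^{\le w}(A)$. They are compact in this category, because the
tower \eqref{eq:tower} is finite there. By \eqref{eq:foushift} they are sent to
the modules $L^i[-2i]=A'\sh{-i}[-2i]$, which are compact generators of
$\Mod^{\ge-w}(A')$. So it suffices to show that $\Fou$ induces isomorphisms on
$\Hom_A(R,R\sh n)$. For $n<0$ source and target vanish. For $n\ge0$ the map in
question is
\[
\theta_n(\cM):A_n(\cM[1])^\vee=\Hom_A(R,R\sh n)\longrightarrow
A_n(\cM^\vee[1])[-2n],
\]
and it is natural in $\cM$ by \ref{ss:functors}. Formula
\eqref{eq:fouweights} will then follow from full faithfulness, since
$\Fou(T)_n=\Hom(L^{-n},\Fou(T))$.

\emph{Second step: $\cM=W[1]$, with $W$ finite projective.} This is the
classical case. The module $\Fou(A^\vee)$ has a finite filtration with
quotients $(\Lambda^jW)^\vee\otimes\Sym(W^\vee)\sh j[j]$, and the connecting
maps are the Koszul differentials. So it is concentrated in weight $0$. Indeed,
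by localization and base change we may check this for $R=\Z$, where it is the
exactness of the Koszul complex.

We show that $\Hom_A(R,T)\to\Fou(T)_0$ is an isomorphism for all
$T\in\Mod^-(A)$. If $T$ has weights $<0$, both sides vanish. If $T$ is
concentrated in weight $0$, the map is the identity of $T_0$. So the assertion
holds on $\Mod^{\le0}(A)$. If $T=A^\vee\otimes N\sh j$ with $j>0$, both sides
vanish again. Induction on the highest weight, using \eqref{eq:cocell}, proves
the assertion. Taking $T=R\sh n$ shows that $\theta_n(W[1])$ is an isomorphism.

\emph{Third step: amplitude $[a,1]$.} We use descending induction on $a$, the
case $a=1$ being the second step. Let $a\le0$, choose a $0$-skeleton $\cP$, and
form the strongly cocartesian cube generated by $n+1$ copies of
$\cM\to\cM/\cP$. Its non-initial vertices are of the form \eqref{eq:push}, so
they have amplitude $[a+1,1]$ and $\theta_n$ is an isomorphism on them. In a
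stable category, (strongly) cartesian and (strongly) cocartesian cubes
coincide. By Lemma \ref{lem:lsym}(i), the source and the target of $\theta_n$
therefore both turn our cube into a cocartesian one. Hence $\theta_n(\cM)$ is
an isomorphism.

\emph{Fourth step: perfect complexes.} We use the following fact. If an algebra
$A$ is a sifted colimit of algebras $A^{(k)}$, then
\begin{equation}\label{eq:limit}
\Mod^{\le w}(A)=\lim_k\Mod^{\le w}(A^{(k)})
\end{equation}
along restriction of scalars. Indeed, sifted colimits of commutative algebras
are also colimits of associative algebras, and an action on $T$ is a map of
associative algebras to $\uHom_R(T,T)$; see \cite[\S\S4.7.1, 4.8.5]{HA}.

Let $b\ge2$, assume full faithfulness for perfect complexes of amplitude
$\le b-1$, and let $\cM$ be perfect of amplitude $\le b$. Let $\cP_1$ be any
$1$-skeleton. The fiber $K$ of $\cP_1\to\cM$ has amplitude $\le b-1$, and so do
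the terms $\cM_k\cong\cP_1\oplus K^{\oplus k}$ of the \v Cech nerve of this
map. We have $\cM=|\cM_\bullet|$, hence $A=|A(\cM_\bullet)|$. By
\ref{ss:linear} we also have $E^\perp/\Gm=|E^\perp(\cM_\bullet)/\Gm|$. By
\eqref{eq:limit}, $\Fou$ is a limit of fully faithful functors. As in
Proposition \ref{prop:loc}, membership in its image can be tested for $k=0$,
where the third step applies.

\emph{Fifth step: the general case.} Extend the skeleton $\cP_1$ defining
$U^\perp$ to a sequence of skeleta $\cP_1\to\cP_2\to\cdots$ with colimit $\cM$.
Then $A$ is the colimit of the $A(\cP_k)$, and $E^\perp/\Gm$ is the colimit of
the prestacks $E^\perp(\cP_k)/\Gm$. Moreover $U^\perp$ is a chart of each
$E^\perp(\cP_k)$. The result follows from \eqref{eq:limit} and the fourth step.
\end{proof}

\subsection{Finiteness conditions}
Over any base, we put
\begin{align*}
\Mod^{+,c}(A)&=\{M\in\Mod^+(A)\mid\Loc(M)\text{ is coherent}\},\\
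\Mod^{-,c}(A)&=\{T\in\Mod^-(A)\mid\Fou(T)\text{ is coherent}\}.
\end{align*}

\begin{prop}\label{prop:finite}
Let $X=\Spec R$, let $\cP$ be a $0$-skeleton of $\cM$, and let $B=A(\cP)$.

{\rm(i)} The functor $\Loc:\Mod^{+,c}(A)\to\Coh(E/\Gm)$ is an equivalence. A
module $M\in\Mod^+(A)$ lies in $\Mod^{+,c}(A)$ if and only if $R\otimes_BM$ is
coherent.

{\rm(ii)} The functor $\Fou:\Mod^{-,c}(A)\to\Coh(E^\perp/\Gm)$ is an
equivalence. A module $T\in\Mod^-(A)$ lies in $\Mod^{-,c}(A)$ if and only if
$\uHom_B(R,T)$ is coherent.
\end{prop}

\begin{proof}
A coherent module on a chart has weights bounded below. So the two equivalences
follow from Propositions \ref{prop:loc} and \ref{prop:fou}. For the criteria,
choose skeleta $\cP_{-1}\to\cP\to\cP_1\to\cM$ and use the associated charts.
Write $\cP/\cP_{-1}=V$ and $\cP_1/\cP=W[1]$, with $V,W$ finite projective.

The complex $\cM/\cP_{-1}$ is the pushout of $\cM\leftarrow\cP\to V$. Hence
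\[
\Loc(M)|_U=A(\cM/\cP_{-1})\otimes_AM=A(V)\otimes_BM .
\]
Lemma \ref{lem:chart}, applied to $V\to\cM/\cP_{-1}$, gives the criterion in
(i).

The cofiber of $W^\vee\to\cP_1^\vee[1]$ is the $1$-connective module
$\cP^\vee[1]$. So $R\otimes_{A(W^\vee)}-$ is pullback along
$E^\perp(\cP)\to U^\perp$. By naturality of $\Fou$, and by
\eqref{eq:fouweights} for the complex $\cP$,
\[
\bigl(R\otimes_{A(W^\vee)}\Fou(T)|_{U^\perp}\bigr)_n
\cong\uHom_B(R,T)_{-n}[2n].
\]
A graded $R$-module is coherent exactly when it has finitely many non-zero
components and these are coherent. This condition is unaffected by the
regrading. Since $\Fou(T)|_{U^\perp}$ has weights bounded below, Lemma
\ref{lem:chart} gives the criterion in (ii).
\end{proof}

\subsection{Equivalences}
Call $\Omega\in\Coh(R)$ \emph{dualizing} if $D=\Hom_R(-,\Omega)$ preserves
$\Coh(R)$ and the map $N\to DDN$ is an isomorphism for $N\in\Coh(R)$. For a
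graded $A$-module $M$ we write $DM$ for the graded $A$-module
$\uHom_R(M,\Omega)$.

\begin{thm}\label{thm:alg}
Let $X=\Spec R$, and let $\cP$ be a $0$-skeleton of $\cM$.

{\rm(i)} The functor $\cS_\cP\otimes_A-$ is an equivalence
$\Mod^{+,c}(A)\to\Mod^{-,c}(A)$.

{\rm(ii)} If $\Omega$ is dualizing, then $D$ is an equivalence
$\Mod^{+,c}(A)^{\mathrm{op}}\to\Mod^{-,c}(A)$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:finite} and Lemma \ref{lem:cells}, a graded $A$-module
lies in $\Mod^{+,c}(A)$, respectively $\Mod^{-,c}(A)$, if and only if its
restriction to $B=A(\cP)$ is a finite iterated extension of modules
$B\otimes N\sh i$, respectively $B^\vee\otimes N\sh i$, with $N$ coherent.

For (i) we may ignore the shifts in $\cS_\cP$. After restriction to $B$, the
adjoint functors $\cS_\cP\otimes_A-$ and $\uHom_A(\cS_\cP,-)$ on $\Mod(A)$
become $B^\vee\otimes_B-$ and $\uHom_B(B^\vee,-)$, compatibly with unit and
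counit. Since each $B_n$ is perfect,
\[
B^\vee\otimes_B(B\otimes N)=B^\vee\otimes N,\qquad
\uHom_B(B^\vee,B^\vee\otimes N)=\uHom_R(B^\vee,N)=B\otimes N.
\]
Under these identifications the unit at $B\otimes N$ is the identity. Hence the
counit at $B^\vee\otimes N$ is an isomorphism too. By d\'evissage, the two
functors exchange $\Mod^{+,c}(A)$ and $\Mod^{-,c}(A)$, and are mutually inverse
on them.

For (ii), we have $D(B\otimes N)=B^\vee\otimes DN$ and
$D(B^\vee\otimes N)=B\otimes DN$. So $D$ exchanges the two categories. Their
objects have coherent components, so biduality holds weight by weight.
\end{proof}

\section{Linear Koszul duality}

It remains to globalize Theorem \ref{thm:alg} and to draw some consequences.

\subsection{The main theorem}
A complex on an algebraic stack $X$ is called dualizing if its pullback along
every smooth map $\Spec R\to X$ is dualizing. Examples are the usual dualizing
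complexes of noetherian schemes, and $\cO_X$ when $X$ is regular.

\begin{thm}\label{thm:main}
Let $X$ be an algebraic stack and $\cM$ a pseudo-coherent complex on $X$.

{\rm(i)} There is a $\Perf(X)$-linear equivalence
\[
\Phi:\Coh(E/\Gm)\simto\Coh(E^\perp/\Gm),
\]
commuting with flat base change, such that
$\Phi(F\otimes L)\cong\Phi(F)\otimes L^{-1}[2]$ naturally in $F$.

{\rm(ii)} Every dualizing complex $\Omega$ on $X$ determines an equivalence
\[
\kappa:\Coh(E/\Gm)^{\mathrm{op}}\simto\Coh(E^\perp/\Gm)
\]
such that $\kappa(F\otimes L)\cong\kappa(F)\otimes L[-2]$ naturally in $F$.
\end{thm}

\begin{proof}
Let $\cS=\cS(\cM)$ be given by Proposition \ref{prop:exist}. We claim that
$\Loc$, $\cS\otimes_A-$ and $\Fou$ restrict to equivalences
\[
\Coh(E/\Gm)\longleftarrow\Mod^{+,c}(A)\longrightarrow\Mod^{-,c}(A)
\longrightarrow\Coh(E^\perp/\Gm).
\]
These functors are globally defined and commute with base change. The four
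categories are defined by conditions local for the smooth topology of $X$, so
they satisfy smooth descent. Using the \v Cech nerve of an atlas, and induction
on the integer $n$ for which $X$ is $n$-geometric, we may assume that $X$ is
affine. By Zariski descent we may further assume that $\cS=\cS_\cP$. The claim
is then Proposition \ref{prop:finite} together with Theorem \ref{thm:alg}(i).
We define
\[
\Phi(\Loc M)=\Fou(\cS\otimes_AM).
\]

Since $\Omega$ is locally bounded, $D$ commutes with flat base change on
modules with coherent components. So the equivalences of Theorem
\ref{thm:alg}(ii) glue in the same way, and we define
$\kappa(\Loc M)=\Fou(DM)$. The remaining assertions follow from
\ref{ss:functors}, in particular from \eqref{eq:foushift}.
\end{proof}

\subsection{Subbundles and intersections}
The duality takes a linear substack to its annihilator. Let
$\cM'\to\cM\to\cM''$ be a cofiber sequence, with $\cM'$ connective and $\cM''$
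perfect of amplitude $\le1$. The stacks $Z=E(\cM'')$ and
$Z^\circ=E^\perp(\cM')$ are the preimages of the zero sections under
\[
E\to E(\cM')\qquad\text{and}\qquad E^\perp\to E^\perp(\cM'').
\]
Both targets are affine over $X$, so $Z$ and $Z^\circ$ are closed substacks.

\begin{prop}
In the situation of Theorem {\rm\ref{thm:main}(ii)}, for $N\in\Coh(X)$ we have
$\kappa(\cO_Z\otimes N)\cong\cO_{Z^\circ}\otimes DN$.
\end{prop}

\begin{proof}
The complex $\cO_Z\otimes N$ is coherent, because $Z\to X$ has finite
Tor-dimension and $\cO_Z$ is pseudo-coherent on $E$. It equals
$\Loc(A''\otimes N)$, where $A''=A(\cM'')=A\otimes_{A(\cM')}\cO_X$. The dual of
$A''\otimes N$ is $(A'')^\vee\otimes DN$. By \eqref{eq:fouweights}, the functor
$\Fou$ for $\cM''$ sends this module to $DN$, placed on the zero section of
$E^\perp(\cM'')$. Pulling back to $E^\perp$ gives the result.
\end{proof}

Now let $F_1,F_2$ be subbundles of a vector bundle $H$ on $X$, and let $\cM$ be
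the complex of sheaves of sections of $F_1^\perp\to F_2^*$, in homological
degrees $1$ and $0$. Then $E$ is the derived kernel of $F_2\to H/F_1$, and
$E^\perp$ is that of $F_1^\perp\to H^*/F_2^\perp$. So, for any $X$,
\[
\Coh\bigl((F_1\times_HF_2)/\Gm\bigr)\cong
\Coh\bigl((F_1^\perp\times_{H^*}F_2^\perp)/\Gm\bigr).
\]
For $X$ a regular scheme and $\Omega=\cO_X$, Theorem \ref{thm:main}(ii) gives
the anti-equivalence asserted in \cite[\S4.2]{MR1}. (There $\Gm$ acts through
its square, which replaces each category by two copies of itself.) Versions
equivariant for an algebraic group $G$ follow by taking $X/G$ as the base.

As another example, let $X$ be locally almost of finite presentation over a
ring, with cotangent complex $\mathbb L_X$. The choice $\cM=\mathbb L_X[1]$
gives
\[
\Coh(T[-1]X/\Gm)\cong\Coh(T^*X/\Gm),
\]
where $T^*X$ is the stack of sections of $\mathbb L_X$. The singularities and
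the characteristic of $X$ are arbitrary.

\subsection{Non-equivariant versions of the duality}
The categories $\Coh(E)$ and $\Coh(E^\perp)$ are not equivalent in general.
Take $X=\Spec k$, with $k$ a field, and $\cM=k$. On $E=\mathbb A^1$ the complex
of morphisms between two coherent objects is bounded. On
$E^\perp=\Spec(k\oplus k[1])$ the complex $\Hom(k,k)$ is unbounded.

For perfect complexes on noetherian stacks, this defect disappears once $[2]$
is trivialized. If $\mathcal C$ is a $\Z$-linear idempotent complete stable
category, put
$\mathcal C^{\mathrm{per}}=\mathcal C\otimes_{\Perf(\Z)}\Perf(\Z[u^{\pm1}])$,
with $u$ of degree $2$. Tensor products and colimits are taken among idempotent
complete stable categories.

\begin{cor}
Assume that $\cM$ is perfect, that $X$ is locally noetherian, and that $X$ and
all its iterated diagonals are quasi-compact. Then
$\Coh(E)^{\mathrm{per}}\cong\Coh(E^\perp)^{\mathrm{per}}$.
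\end{cor}

\begin{proof}
Let $Y$ be $E$ or $E^\perp$, and let $p:Y\to Y/\Gm$ be the quotient map. Both
stacks inherit the hypotheses on $X$. Let $\Z$ act on $\Coh(Y/\Gm)$ by
$-\otimes L$. We claim that $p^*$ identifies the category of coinvariants with
$\Coh(Y)$.

In the coinvariants, the morphisms between the images of $F$ and $G$ are
$\bigoplus_n\Hom(F,G\otimes L^n)$. This equals $\Hom(F,p_*p^*G)$, because
$\Hom(F,-)$ commutes with uniformly bounded direct sums. So the functor is
fully faithful. Next let $F$ be a coherent sheaf on $Y$ in degree $0$, and put
$G=p_*F$. The coordinate $t$ of $\Gm$ acts on $p^*G$, and there is an exact
sequence
\[
0\to p^*G\xrightarrow{t-1}p^*G\to F\to0 .
\]
The sheaf $G$ is the filtered union of its coherent subsheaves $G_i$. (For a
smooth affine atlas $v$, take the preimages in $G$ of the sheaves $\pi_0v_*N$,
with $N\subset v^*G$ coherent.) So $F$ is the filtered colimit of the cokernels
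of the injections $t-1:p^*G_i\to p^*G_j$, over the pairs for which this map is
defined. Being coherent, $F$ is a retract of one of these cokernels. This
proves the claim.

Finally $\Phi^{\mathrm{per}}$ intertwines $-\otimes L$ with $-\otimes L^{-1}$,
and periodization commutes with coinvariants.
\end{proof}

No periodization is needed when the scaling action comes from automorphisms of
the points of $X$. Suppose that $B\Gm$ acts on $X$, and write the action as
$(J,x)\mapsto J\cdot x$. Pullback along the action splits each $N\in\QCoh(X)$
as $\bigoplus_cN^{(c)}$, with $N^{(c)}_{J\cdot x}\cong J^c\otimes N^{(c)}_x$.
We call $c$ the \emph{charge}, to distinguish it from the weight. Charges add
under tensor products.

\begin{cor}\label{cor:charge}
Let $X$ be an algebraic stack with an action of $B\Gm$, and let $\cM$ be
pseudo-coherent of charge $1$. Then $\Coh(E)\cong\Coh(E^\perp)$.
\end{cor}

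\begin{proof}
There are isomorphisms
\begin{align*}
B\Gm\times E&\simto E/\Gm,&(J,x,s)&\mapsto(J\cdot x,\ J,\ J\otimes s),\\
B\Gm\times E^\perp&\simto E^\perp/\Gm,&
(J,x,\xi)&\mapsto(J\cdot x,\ J^{-1},\ J\otimes\xi).
\end{align*}
For each $c$, the objects $J^c\boxtimes F$ form a direct summand of
$\Coh(E/\Gm)$ equivalent to $\Coh(E)$, which we call the $c$-th summand. The
same applies to $E^\perp$.

Say that a graded complex $M$ on $X$ has \emph{level} $c$ if each $M_i$ has
charge $i+c$. The algebra $A$ has level $0$, so every graded $A$-module is the
direct sum of its components of pure level. The complex $\Loc(M)$ is obtained
from $\bigoplus M_i\otimes L^{-i}$, with $L=J$. The complex $\Fou(T)$ is built
from shifts of the $T_i\otimes L^i$, with $L=J^{-1}$. So both equivalences
match modules of level $c$ with the $c$-th summand.

By Lemma \ref{lem:end}, the projections of $\cS(\cM)$ onto its levels are
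idempotent functions on $X$, and $\cS(\cM)$ is non-zero at each field-valued
point. After splitting $X$ into open and closed substacks, we may thus assume
that $\cS(\cM)$ has a single level $c$. Then $\Phi$ maps the $0$-th summand
onto the $c$-th.
\end{proof}

\subsection{Extensions on Calabi--Yau threefolds}
Let $Y$ be a smooth projective threefold over any field, with
$\omega_Y\cong\cO_Y$. Let $\mathfrak M_\alpha$ and $\mathfrak M_\beta$ be open
substacks of the derived moduli stack of coherent sheaves on $Y$ \cite{TVa},
for instance those with given Hilbert polynomials. Let
$\mathfrak E_{\alpha,\beta}$ be the derived stack of extensions
$0\to F\to\,?\to G\to0$ with $F\in\mathfrak M_\alpha$ and
$G\in\mathfrak M_\beta$.

\begin{cor}
There is an equivalence
$\Coh(\mathfrak E_{\alpha,\beta})\cong\Coh(\mathfrak E_{\beta,\alpha})$.
\end{cor}

\begin{proof}
On $X=\mathfrak M_\alpha\times\mathfrak M_\beta$ consider the perfect complex
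$\cM$ with fibers $\Hom(F,G)[2]$. By Serre duality $\cM^\vee$ has fibers
$\Hom(G,F)[1]$, so $E=\mathfrak E_{\alpha,\beta}$. On the other hand $\cM[-1]$
has fibers $\Hom(F,G)[1]$, so $E^\perp=\mathfrak E_{\beta,\alpha}$. For the
action $J\cdot(F,G)=(F,J\otimes G)$ the complex $\cM$ has charge $1$, and
Corollary \ref{cor:charge} applies.
\end{proof}

\begin{thebibliography}{BZSV}

\bibitem[Ar]{Ar} S.~Arkhipov, \emph{Semi-infinite cohomology of associative
algebras and bar duality}, Internat. Math. Res. Notices (1997), 833--863.

\bibitem[BZSV]{BZSV} D.~Ben-Zvi, Y.~Sakellaridis, A.~Venkatesh, \emph{Relative
Langlands duality}, arXiv:2409.04677.

\bibitem[BGG]{BGG} J.~Bernstein, I.~Gelfand, S.~Gelfand, \emph{Algebraic
bundles over $\mathbb P^n$ and problems of linear algebra}, Funct. Anal. Appl.
\textbf{12} (1978), 212--214.

\bibitem[Ch]{Ch} H.~Chen, \emph{Categorical cyclic homology and filtered
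$\mathcal D$-modules on stacks: Koszul duality}, arXiv:2301.06949.

\bibitem[Hi]{Hi} I.~Hisamichi, \emph{Koszul duality for symmetric algebras and
derived loop spaces}, arXiv:2609.18115.

\bibitem[Kh]{Kh} A.~A.~Khan, \emph{The derived homogeneous Fourier transform},
arXiv:2311.13270.

\bibitem[HA]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[SAG]{SAG} J.~Lurie, \emph{Spectral algebraic geometry}, 2018.

\bibitem[MR1]{MR1} I.~Mirkovi\'c, S.~Riche, \emph{Linear Koszul duality},
Compos. Math. \textbf{146} (2010), 233--258; arXiv:0804.0923.

\bibitem[MR2]{MR2} I.~Mirkovi\'c, S.~Riche, \emph{Linear Koszul duality II:
coherent sheaves on perfect sheaves}, J. Lond. Math. Soc. \textbf{93} (2016),
1--24; arXiv:1301.3924.

\bibitem[Mo]{Mo} L.~Monier, \emph{A note on linear stacks}, arXiv:2103.06555.

\bibitem[Po]{Po} L.~Positselski, \emph{Two kinds of derived categories, Koszul
duality, and comodule-contramodule correspondence}, Mem. Amer. Math. Soc.
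\textbf{212} (2011), no.~996.

\bibitem[Ra]{Ra} A.~Raksit, \emph{Hochschild homology and the derived de Rham
complex revisited}, arXiv:2007.02576.

\bibitem[Ri]{Ri} S.~Riche, \emph{Koszul duality and modular representations of
semisimple Lie algebras}, Duke Math. J. \textbf{154} (2010), 31--134.

\bibitem[So]{So} W.~Soergel, \emph{Character formulas for tilting modules over
Kac--Moody algebras}, Represent. Theory \textbf{2} (1998), 432--448.

\bibitem[To]{To} Y.~Toda, \emph{Categorical Donaldson--Thomas theory for local
surfaces}, arXiv:1907.09076.

\bibitem[TVa]{TVa} B.~To\"en, M.~Vaqui\'e, \emph{Moduli of objects in
dg-categories}, Ann. Sci. \'Ecole Norm. Sup. \textbf{40} (2007), 387--444.

\bibitem[TV]{TV} B.~To\"en, G.~Vezzosi, \emph{Homotopical algebraic geometry
II: geometric stacks and applications}, Mem. Amer. Math. Soc. \textbf{193}
(2008), no.~902.

\bibitem[Vo]{Vo} A.~Voronov, \emph{Semi-infinite homological algebra}, Invent.
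Math. \textbf{113} (1993), 103--146.

\end{thebibliography}

\end{document}
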